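# No mass on a slope: a short proof of the Kirr–Natarajan compactness and concentration theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kirr and Natarajan's global bifurcation picture for the focusing nonlinear Schrödinger equation rests on two theorems. Bounded sets of ground states are relatively compact, and branches of ground states concentrate at critical points of the potential as the frequency tends to infinity. We deduce both from one inequality for a single solution, proved with the pigeonhole principle and two test functions. The proof needs no positivity and covers all subcritical powers. We also obtain existence, local uniqueness and the Morse index of multi-peak branches without a Lyapunov–Schmidt reduction.

## 1. Introduction

Let $n\ge1$, $p>0$, $(n-2)p<2$, and let $V\in L^\infty(\mathbb R^n)$ be real. Put $f(u)=|u|^{2p}u$ and $q=2p+2$. We study

$$-\Delta\psi+(V+E)\psi=f(\psi),\qquad \psi\in H^1(\mathbb R^n;\mathbb C),\quad E>0. \tag{1}$$

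The coupling constant $\sigma<0$ of [KN] is removed by multiplying $\psi$ by $|\sigma|^{1/(2p)}$. With $\varepsilon=E^{-1/2}$, the *rescaling* $u(x)=\varepsilon^{1/p}\psi(\varepsilon x)$ solves

$$F(u):=-\Delta u+Wu-f(u)=0,\qquad W(x)=1+\varepsilon^2V(\varepsilon x). \tag{2}$$

The limit equation is

$$-\Delta U+U=f(U). \tag{3}$$

Its nonzero nonnegative $H^1$ solutions are the translates of one positive radial function $Q$ [GNN, Kw].

**Hypothesis (H).** $V\to0$ at infinity. For some $\rho>0$ and $K\ge1$, $V$ is locally Lipschitz on $\{|x|>\rho\}$, the radial derivative $\partial_rV$ has one sign on each component of this set, and $|\nabla V|\le K|\partial_rV|$ there almost everywhere.

Write $b_\beta=\operatorname{ess\,inf}_{|x|>\rho}\,e^{\beta|x|}|\partial_rV(x)|$.

**Theorem 1.** *Assume (H).*

**(a)** *Suppose $b_\beta>0$ for every $\beta>0$. Any set of solutions $(\psi,E)$ of (1), with $\psi$ bounded in $H^1$ and $E$ in a compact subset of $(0,\infty)$, is relatively compact in $H^2\times(0,\infty)$. Its limit points solve (1).*

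**(b)** *Suppose $b_\beta>0$ for some $\beta>0$. Let $(\psi_m,E_m)$ be nonzero solutions with $E_m\to\infty$ whose rescalings $u_m$ are bounded in $H^1$. Along a subsequence there are $k\ge1$, nonzero solutions $U_1,\dots,U_k$ of (3), and points $y_m^i,x^i\in\mathbb R^n$ such that*

$$\Big\|u_m-\sum_{i=1}^kU_i(\cdot-y^i_m)\Big\|_{H^2}\to0,\qquad |y^i_m-y^j_m|\to\infty\ \ (i\ne j),\qquad \frac{y^i_m}{\sqrt{E_m}}\to x^i .$$

*If $V$ is $C^1$ near $x^i$, then $\nabla V(x^i)=0$. If the $\psi_m$ are positive, one can take every $U_i=Q$.*

**(c)** *Suppose $V$ is locally Lipschitz and $x\cdot\nabla V\in L^\infty$. Along any $C^1$ curve $[E_1,\infty)\ni E\mapsto\psi_E\in H^1$ of nonzero solutions, the rescalings stay bounded in $H^1$ as $E\to\infty$. Thus the boundedness assumption in (b) holds on every such curve.*

### Relation to [KN]

Part (a) contains [KN, Theorem 3.3]. Parts (b) and (c) together contain [KN, Theorem 4.2]. Those theorems assume in addition that $\psi>0$, that $p\ge1/2$ (which forces $n\le5$), and a condition on $V^2/|\partial_rV|$. The first also requires a polynomial lower bound on $|\partial_rV|$, and the second requires $\nabla V\in W^{1,\infty}$. Removing positivity is posed as a problem in [KN, §6.4].

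The sign condition in (H) follows from $b_\beta>0$ when $V$ is $C^1$ near infinity, as in [KN, Theorem 4.2]. It is not written in the statement of [KN, Theorem 3.3], which allows Lipschitz $V$, but the proof there uses it. Section 5 shows that the statement is false without it.

### Earlier proofs and what is new

The proofs in [KN] split a sequence of solutions into bumps and carry out nested Lyapunov–Schmidt reductions. They then compare bump–bump and bump–potential interactions in several cases. This is done separately for finite and for infinite $E$.

The most economical earlier approach I know uses the local Pohozaev identity for translations. Wang [Wa] used this identity to show that concentration points are critical points. Cerami, Devillanova and Solimini [CDS] used it to prove compactness, for sign-changing solutions too, under hypotheses like those of (a) with $\partial_rV>0$. That route first decomposes a sequence into bumps, then proves uniform pointwise decay away from them, and then finds a region whose boundary avoids them.

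We use the same identity and dispense with those three preliminary steps. Lemma 2 below says that *one* solution has exponentially little mass on any ball where $V$ increases in a fixed direction. Its proof never locates a bump, and it uses no subsequence, pointwise bound, maximum principle or linearized operator. It gives compactness, non-escape at large $E$, and concentration at critical points in a few lines each. Its explicit constants also give a bound of optimal order on the distance of a bump from the origin.

The ingredients are classical. The weighted test function is in the style of Agmon [Ag]. Choosing a good shell by pigeonhole is a familiar device; compare the "safe regions" of [DS]. The splitting asserted in (b) is a simple case of concentration compactness [Li], and we prove it directly.

The proof of Theorem 1 occupies Sections 2–4. Section 6 treats the converse direction and is not needed for Theorem 1. No result of [KN] is used.

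## 2. Two standard facts

In this section $W$ is any bounded real function and $F(u)=-\Delta u+Wu-f(u)$.

**Regularity.** *If $F(u)=0$, then bounds on $\|W\|_\infty$ and $\|u\|_{H^1}$ give a bound on $u$ in $H^2\cap W^{1,\infty}$.*

Write $u=(1-\Delta)^{-1}\big((1-W)u+f(u)\big)$. By Young's inequality, a bound in $L^t$ with $t\ge q$ gives a bound in $L^{t'}$ whenever $0\le\frac1t-\frac1{t'}<\frac2n-\frac{2p}q$. The last number is positive, so finitely many steps lead from $L^q$ to $L^\infty$. Then $(1-\Delta)u$ is bounded in $L^2\cap L^\infty$, which gives the claim.

**Pohozaev identity.** Put

$$T_{jl}(u)=2\operatorname{Re}(\partial_ju\,\partial_l\bar u)-\delta_{jl}\Big(|\nabla u|^2+W|u|^2-\frac{|u|^q}{p+1}\Big).$$

Let $X$ be a compactly supported real Lipschitz vector field, with $W$ Lipschitz near its support. For every $u\in H^2\subset L^{4p+2}$, integration by parts gives

$$\int (X\cdot\nabla W)|u|^2+2\operatorname{Re}\int F(u)\,X\cdot\nabla\bar u=\int\sum_{j,l}T_{jl}(u)\,\partial_jX_l. \tag{4}$$

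Throughout, $\kappa$ is a Sobolev constant: $\|v\|_q^2\le\kappa\|v\|_{H^1}^2$.

## 3. No mass on a slope

**Lemma 2.** *Let $\psi$ solve (1), and let its rescaling satisfy $\int|u|^q\le M$. Suppose that on a ball $B(y,2r)$ the potential is Lipschitz, $|V|\le E/2$, and $\partial_\omega V\ge s>0$ almost everywhere for some fixed unit vector $\omega$. Then*

$$s\,r^3\int_{B(y,r)}|\psi|^2\le C\,e^{-cr\sqrt E}\int_{\mathbb R^n}|\psi|^2,$$

*where $C,c>0$ depend only on $n,p,M$.*

**Proof.** Translate so that $y=0$. Let $N$ be the least positive integer with $\kappa(M/N)^{2p/q}\le\frac14$. Put $R=r/\varepsilon$ and $\ell=R/(3N)$. On $B(0,2R)$ we have $\frac12\le W\le\frac32$ and $\partial_\omega W\ge\varepsilon^3s$.

*Choose a shell.* Cut $\{R<|x|<2R\}$ into $N$ concentric shells of width $3\ell$. One of them, $A$, has $\int_A|u|^q\le M/N$. By Hölder's inequality,

$$\int|u|^{2p}|v|^2\le\tfrac14\|v\|_{H^1}^2\qquad\text{for all $v\in H^1$ vanishing outside $A$.} \tag{5}$$

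Let $A'$ be the middle third of $A$, a shell of width $\ell$.

*First test function.* Put $\zeta=\sinh\big(\frac14\min\{\ell,\operatorname{dist}(\cdot,A^c)\}\big)$ and $v=\zeta u$. Then $|\nabla\zeta|^2\le\frac1{16}(1+\zeta^2)$. Testing (2) with $\zeta^2\bar u$ and taking real parts gives

$$\tfrac12\|v\|_{H^1}^2\le\int\big(|\nabla v|^2+W|v|^2\big)=\int|u|^{2p}|v|^2+\int|\nabla\zeta|^2|u|^2\le\tfrac14\|v\|_{H^1}^2+\tfrac1{16}\big(\|u\|_2^2+\|v\|_2^2\big).$$

Hence $\|v\|_{H^1}^2\le\frac13\|u\|_2^2$. On $A'$ the function $\zeta$ is the constant $\sinh(\ell/4)$. Using (5) again,

$$\sinh^2(\ell/4)\int_{A'}\big(|\nabla u|^2+|u|^2+|u|^q\big)\le\tfrac54\|v\|_{H^1}^2\le\|u\|_2^2 .$$

*Second test function.* Let $\chi$ be the continuous radial function that equals $1$ on the ball enclosed by $A'$, is affine in $|x|$ on $A'$, and vanishes beyond $A'$. Identity (4) with $X=\chi\omega$ gives

$$\varepsilon^3s\int_{B(0,R)}|u|^2\le\int\chi\,\partial_\omega W\,|u|^2\le\frac3\ell\int_{A'}\big(|\nabla u|^2+|u|^2+|u|^q\big)\le\frac{3\|u\|_2^2}{\ell\sinh^2(\ell/4)} .$$

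Since $\sinh t\ge\frac t2e^{t/2}$ and $\varepsilon\ell=r/(3N)$, the lemma holds with $C=192(3N)^3$ and $c=1/(12N)$. ∎

Under (H), every distant point is the centre of a large ball to which the lemma applies.

**Corollary 3.** *Assume (H) and $b_\beta>0$. Fix $M$, let $c$ be as in Lemma 2, and put $\delta=1/(8K)$. Let $E_->0$ satisfy $c\delta\sqrt{E_-}\ge3\beta$. Then there are $C',\rho'$ such that every solution with $E\ge E_-$ and $\int|u|^q\le M$ satisfies*

$$\int_{B(y,1)}|\psi|^2\le C'e^{-\beta|y|}\int_{\mathbb R^n}|\psi|^2\qquad(|y|\ge\rho'). \tag{6}$$

**Proof.** Put $r=\delta|y|$. If $|y|$ is large, then $r\ge1$, and on $B(y,2r)$ we have $\rho<|x|\le2|y|$, $|V|\le E_-/2$, and

$$\Big|\frac x{|x|}-\frac y{|y|}\Big|\le\frac{2|x-y|}{|y|}\le\frac1{2K}.$$

Take $\omega=\pm y/|y|$, with the sign of $\partial_rV$ on this ball. Then

$$\partial_\omega V\ge|\partial_rV|-\frac{|\nabla V|}{2K}\ge\tfrac12|\partial_rV|\ge\tfrac12b_\beta e^{-2\beta|y|}.$$

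Apply Lemma 2, noting that $cr\sqrt E\ge3\beta|y|$. ∎

## 4. Proof of Theorem 1

### Part (a)

Let $E_->0$ be a lower bound for $E$ on the given set, and let $M$ be an upper bound for $\int|u|^q$. Apply Corollary 3 with $\beta=c\delta\sqrt{E_-}/3$. Integrating (6) over $|y|>t$ shows that $\int_{|x|>t+1}|\psi|^2\to0$ as $t\to\infty$, uniformly on the set.

By Rellich's theorem, every sequence in the set therefore has a subsequence with $\psi_m\to\psi$ in $L^2$ and $E_m\to E$. By regularity the $\psi_m$ are bounded in $L^\infty$, so $f(\psi_m)\to f(\psi)$ in $L^2$. Equation (1) now shows that $\Delta\psi_m$ converges in $L^2$. Thus $\psi_m\to\psi$ in $H^2$, and $(\psi,E)$ solves (1). ∎

### Part (b)

*Splitting.* By regularity, $u_m$ is bounded in $H^2\cap W^{1,\infty}$. Consider all choices of a subsequence and of $k\ge0$ sequences $y^i_m$ such that $|y^i_m-y^j_m|\to\infty$ for $i\ne j$ and

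$$u_m(\cdot+y^i_m)\to U_i\ne0\quad\text{locally uniformly.}$$

Each $U_i$ lies in $H^2\cap W^{1,\infty}$, so it vanishes at infinity. It solves (3), because $W_m\to1$ uniformly. Testing (3) with $\bar U_i$ gives $\|U_i\|_q^2\le\kappa\|U_i\|_q^q$, so $\|U_i\|_q^{2p}\ge1/\kappa$. Since $\sum_i\|U_i\|_q^q\le\sup_m\|u_m\|_q^q$, the number $k$ is bounded. Make a choice with $k$ maximal, and put $r_m=u_m-\sum_iU_i(\cdot-y_m^i)$.

We claim that $\|r_m\|_\infty\to0$. Otherwise $|r_m(z_m)|$ stays away from zero for some points $z_m$, along a subsequence. Since $r_m(\cdot+y^i_m)\to0$ locally uniformly, $|z_m-y^i_m|\to\infty$ for every $i$. By Arzelà–Ascoli, $u_m(\cdot+z_m)$ then has a nonzero limit along a further subsequence. This contradicts maximality.

Also $k\ge1$. Indeed, testing (2) with $\bar u_m\neq0$ gives $\|u_m\|_\infty^{2p}\ge\frac12$ for large $m$.

As $r_m$ is bounded in $L^2$, it tends to zero in $L^{4p+2}$. The map $f:L^{4p+2}\to L^2$ is Lipschitz on bounded sets, and it is additive on functions with disjoint supports. Approximating each $U_i$ in $L^{4p+2}$ by compactly supported functions, we obtain

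$$(1-\Delta)r_m=f(u_m)-\sum_if\big(U_i(\cdot-y^i_m)\big)+(1-W_m)u_m\to0\quad\text{in }L^2 .$$

So $r_m\to0$ in $H^2$. If $\psi_m>0$, each $U_i$ is a translate of $Q$, and we absorb the translation into $y^i_m$.

*Location.* Put $x^i_m=y^i_m/\sqrt{E_m}$. For every fixed $r>0$,

$$\liminf_{m\to\infty}\frac{\int_{B(x^i_m,r)}|\psi_m|^2}{\int_{\mathbb R^n}|\psi_m|^2}\ge\frac{\|U_i\|_2^2}{\sup_m\|u_m\|_2^2}>0. \tag{7}$$

Since $E_m\to\infty$, Corollary 3 applies for large $m$. Comparing (6) with (7) shows that $x^i_m$ is bounded, so $x_m^i\to x^i$ along a subsequence.

Suppose $V$ is $C^1$ near $x^i$ and $\nabla V(x^i)\ne0$. Then Lemma 2 applies on a fixed small ball about $x^i$, with $\omega$ the direction of $\nabla V(x^i)$. The fraction of the mass in that ball tends to zero, contradicting (7). ∎

### Part (c)

This is the computation of [KN, Theorem 4.1(i)], written in terms of the action. For $\psi=\psi_E$, put

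$$S(E)=\int\Big(|\nabla\psi|^2+(V+E)|\psi|^2-\frac{|\psi|^q}{p+1}\Big).$$

Since $\psi_E$ is a critical point of this functional, $S'(E)=\|\psi\|_2^2$. Testing (1) with $\bar\psi$ gives

$$\|\nabla\psi\|_2^2+\int(V+E)|\psi|^2=\|\psi\|_q^q=\big(1+\tfrac1p\big)S>0 .$$

Apply (4) with $W=V+E$ and $X=x\chi(x/R)$, where $\chi\in C_c^\infty$ equals $1$ near $0$. Letting $R\to\infty$ gives $\int(x\cdot\nabla V)|\psi|^2=2\|\nabla\psi\|_2^2-nS$. Eliminate $\|\nabla\psi\|_2^2$ and put $\alpha=1+\frac1p-\frac n2$. Then

$$\alpha S=\int\big(E+V+\tfrac12x\cdot\nabla V\big)|\psi|^2=(E+O(1))\,S' .$$

Thus $(\log S)'=\alpha/E+O(E^{-2})$, and $E^{-\alpha}S$ has a finite limit. For $E\ge2\|V\|_\infty$, equation (2) gives

$$\tfrac12\|u\|_{H^1}^2\le\|u\|_q^q=\big(1+\tfrac1p\big)E^{-\alpha}S .$$

This completes the proof of Theorem 1. ∎

**Remark (an optimal bound).** Fix $E$, assume (H), and let $|\partial_rV|$ have a polynomial lower bound. Consider solutions with $\|\psi\|_{H^1}^2\le M$, where $M\ge2$. The equation gives $\int|u|^q=O(M)$, so $N=O(M)$ in Lemma 2. Using the balls of Corollary 3, we get for large $|y|$

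$$\int_{B(y,1)}|\psi|^2\le CM^4|y|^Ce^{-c|y|/M},$$

with constants independent of $M$. So a unit ball carrying a fixed amount of mass lies within distance $O(M\log M)$ of the origin. This order is attained. For $n\ge2$ and positive radial $V$ equal to $|x|^{-2}$ near infinity, Wei and Yan [WY] construct solutions with $k$ bumps, so that $M\asymp k$, on a circle of radius $\asymp k\log k$.

## 5. The sign condition cannot be dropped

Take $n=p=E=1$, so that $Q=\sqrt2\operatorname{sech}x$. For small $\delta>0$, a fine zigzag gives a Lipschitz function $V$ with

$$|V'|=1\ \text{ a.e.},\qquad\Big|V(x)-\frac{\delta\sin x}{1+x^2}\Big|\le\frac{\delta}{(1+x^2)^2}.$$

This $V$ satisfies every condition written in [KN, Theorem 3.3].

The operator $L=-\partial_x^2+1-3Q^2$ has kernel $\mathbb RQ'$. So $(v,\lambda)\mapsto Lv-\lambda Q'$ is an isomorphism from $\{v\in H^2:v\perp Q'\}\times\mathbb R$ onto $L^2$. By the implicit function theorem, for small $P\in L^\infty$ there is a small pair $(v,\lambda)$, continuous in $P$, such that $u=Q+v$ solves

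$$-u''+(1+P)u-u_+^3=\lambda Q'.$$

This equation reads $Lv-\lambda Q'=-PQ-Pv+O(\|v\|_{H^2}^2)$ in $L^2$. Hence $\|v\|_{H^2}\le C\|PQ\|_2$. Pairing with $Q'$ and using $|Q'|\le Q$ gives

$$\lambda\|Q'\|_2^2=\int PQQ'+O(\|PQ\|_2^2).$$

Take $P=V(\cdot+s)$ and let $s\to\infty$. Then $\|PQ\|_2=O(s^{-2})$, and by dominated convergence

$$s^2\lambda\|Q'\|_2^2=\delta\int\sin(x+s)\,QQ'\,dx+o(1)=-\frac{\pi\delta}{\sinh(\pi/2)}\cos s+o(1).$$

So $\lambda$ vanishes along a sequence $s_m\to\infty$. The corresponding functions $u(\cdot-s_m)$ are positive by the maximum principle, and they solve (1). They equal $Q(\cdot-s_m)+o(1)$ in $H^2$, so they are bounded and have no convergent subsequence.

## 6. The converse

**Theorem 4.** *Let $V\in L^\infty$. Let $x_1,\dots,x_k$ be distinct critical points at which $V$ is twice differentiable, with invertible Hessians $D_i$ having $n_i$ negative eigenvalues. Fix signs $\mu_i=\pm1$, and put $a_i=x_i/\varepsilon$ and $u_*=\sum_i\mu_iQ(\cdot-a_i)$. There is $\eta>0$ such that the following hold for all small $\varepsilon$.*

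1. *Equation (2) has exactly one real solution $u_\varepsilon$ with $\|u_\varepsilon-u_*\|_{H^2}<\eta$, and $\|u_\varepsilon-u_*\|_{H^2}\to0$.*
2. *The operator $F'(u_\varepsilon)=-\Delta+W-f'(u_\varepsilon)$ is invertible and has exactly $k+\sum_in_i$ negative eigenvalues. The corresponding solutions of (1) form a $C^1$ curve $E\mapsto\psi_E\in H^2$.*
3. *If all $\mu_i=1$, then $u_\varepsilon>0$, and every complex solution within $\eta$ of $u_*$ in $H^2$ has the form $e^{i\theta}u_\varepsilon$.*

This covers the existence, real uniqueness and index statements of [KN, Theorem 4.3], where the index is computed for $p\ge1/2$. That theorem also draws conclusions about orbital stability and asserts uniqueness up to phase for mixed signs. I do not treat those two claims, and I state smoothness in $E$ for the unscaled curve.

In the semiclassical setting, existence is due to [FW, Oh] and uniqueness to [CH]. A proof of uniqueness through Pohozaev identities is in [CLL], and single-peak Morse indices are computed in [GS]. Here we add the Pohozaev identities *to the equation*. This makes the linearization uniformly invertible, so one contraction gives existence and uniqueness. The use of a uniform inverse function theorem is in the spirit of Magnus [Ma].

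We use the following facts about $Q$ ([GNN], [Kw], [CGNT, Lemma 2.1]). The function $Q$ and its first two derivatives are $O(e^{-|x|})$. The operator $L=-\Delta+1-f'(Q)$ has kernel spanned by the $\partial_jQ$. It has exactly one negative eigenvalue $-\lambda$, which is simple, with eigenfunction $\phi$.

**Proof.** Functions are real until Step 6. Constants are independent of $\varepsilon$, and limits are taken as $\varepsilon\to0$.

*Step 1: weighted spaces.* Let $h=\sum_i\exp\big(-\gamma\sqrt{1+|x-a_i|^2}\big)$. Define spaces $\mathcal X,\mathcal Y$ by the norms $\|v/h\|_{H^2}$ and $\|v/h\|_2$. Since $|\nabla h|+|\nabla^2h|\le C\gamma h$, conjugation by $h$ changes $1-\Delta$ by $O(\gamma)$. Fix $0<\gamma<\min\{1,2p\}$ so small that $1-\Delta:\mathcal X\to\mathcal Y$ has a uniformly bounded inverse.

Put $\tau=(2p+1)/p$. By Hölder's inequality, multiplication by $b\in L^\tau$ has norm at most $C\|b\|_\tau$, both from $H^2$ to $L^2$ and from $\mathcal X$ to $\mathcal Y$. The map $f':H^2\to L^\tau$ is uniformly continuous on bounded sets.

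The function $u_*$ is bounded in $\mathcal X$, and $|f'(u_*)|\le Ch$. Also $F(u_*)$ tends to zero uniformly and is bounded by $C\sum_ie^{-|x-a_i|}$. Hence $\|F(u_*)\|_{\mathcal Y}\to0$.

*Step 2: the modified equation.* Let $\chi_i(x)=\chi(\varepsilon x-x_i)$, where $\chi\in C_c^\infty$ has small support and equals $1$ near $0$. Put $g_{ij}=\varepsilon^{-4}\chi_i\partial_jW$. Since $\nabla V(x_i+z)=D_iz+o(|z|)$, we have

$$|g_{ij}(a_i+z)|\le C|z|,\qquad (g_{ij}u_*)(a_i+z)\to\mu_i(D_iz)_jQ(z)\ \text{ in }L^2. \tag{8}$$

Define $\Phi_{ij}$ by the first equality below. The second is (4).

$$\Phi_{ij}(u)=-2\varepsilon^{-4}\int F(u)\,\chi_i\partial_ju=\int g_{ij}u^2-\varepsilon^{-4}\int\sum_lT_{lj}(u)\,\partial_l\chi_i. \tag{9}$$

On the support of $\chi_i$ we have $h\le ke^{-\gamma|x-a_i|}$. On the support of $\nabla\chi_i$ this is $O(e^{-c/\varepsilon})$. So, uniformly for $u$ in bounded subsets of $\mathcal X$,

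$$\Phi_{ij}(u)=\int g_{ij}u^2+o(1),\qquad\Phi_{ij}'(u)v=2\int g_{ij}uv+o(1)\|v\|_{H^1}. \tag{10}$$

Moreover $\|g_{ij}u\|_2\le C\|u\|_{\mathcal X}$. Put $Z_{ij}=\mu_i\partial_jQ(\cdot-a_i)$, and define $G:\mathcal X\to\mathcal Y$ by

$$G(u)=F(u)+\sum_{i,j}\Phi_{ij}(u)Z_{ij}.$$

Every zero of $F$ in $\mathcal X$ is a zero of $G$. Since $(D_iz)_jQ^2$ is odd, $\|G(u_*)\|_{\mathcal Y}\to0$. By Step 1 and (10), $\|G'(u)-G'(u_*)\|$ is as small as we wish when $\|u-u_*\|_{\mathcal X}$ and $\varepsilon$ are small.

*Step 3: $G'(u_*)$ has a uniformly bounded inverse.* This operator is a compact perturbation of the isomorphism $-\Delta+W$. It therefore suffices to exclude a sequence $v=v_\varepsilon$ with $\|v\|_{\mathcal X}=1$ and $\|G'(u_*)v\|_{\mathcal Y}\to0$.

Along a subsequence, $v(\cdot+a_i)\rightharpoonup v_i$ in $H^2$. By (8) and (10),

$$Lv_i+2\sum_j\big\langle(D_iz)_jQ,v_i\big\rangle\,\partial_jQ=0 .$$

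The range and kernel of $L$ are orthogonal, so $Lv_i$ and the sum both vanish. Thus $v_i=\xi\cdot\nabla Q$ for some $\xi\in\mathbb R^n$. The identity

$$\big\langle(D_iz)_jQ,\partial_lQ\big\rangle=-\tfrac12\|Q\|_2^2\,(D_i)_{jl} \tag{11}$$

then gives $D_i\xi=0$. Hence every $v_i$ is zero, and $\Phi_{ij}'(u_*)v\to0$. By Rellich's theorem and the decay of $f'(u_*)$ away from the $a_i$, also $\|f'(u_*)v\|_{\mathcal Y}\to0$. So $\|(1-\Delta)v\|_{\mathcal Y}\to0$, a contradiction.

*Step 4: existence and uniqueness.* By Steps 2 and 3, $u\mapsto u-G'(u_*)^{-1}G(u)$ is a contraction of a closed ball $\mathcal B\subset\mathcal X$ of fixed small radius about $u_*$. So $G$ has exactly one zero $u_\varepsilon$ in $\mathcal B$, and $\|u_\varepsilon-u_*\|_{\mathcal X}\to0$.

Put $\tilde Z_{ij}=\chi_i\partial_ju_\varepsilon$. Then $\|\tilde Z_{ij}-Z_{ij}\|_{H^1}\to0$. Pair $G(u_\varepsilon)=0$ with each $\tilde Z_{ij}$ and use (9). This gives a homogeneous linear system for the numbers $\Phi_{ij}(u_\varepsilon)$, whose matrix tends to $\|\partial_1Q\|_2^2\,I$. So these numbers vanish, and $F(u_\varepsilon)=0$.

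Now let $u=u_*+v$ be any real solution with $\|v\|_{H^2}<\eta$. Then

$$(-\Delta+W-b)v=f'(u_*)v-F(u_*),\qquad b=\int_0^1\big(f'(u_*+tv)-f'(u_*)\big)\,dt .$$

For small $\eta$ and $\varepsilon$, the operator on the left is a small perturbation of $1-\Delta$, both from $H^2$ to $L^2$ and from $\mathcal X$ to $\mathcal Y$. The right side has $\mathcal Y$-norm at most $C\eta+o(1)$. Hence $u\in\mathcal B$, and $u=u_\varepsilon$.

*Step 5: the index.* Let $B$ be the bilinear form of $F'(u_\varepsilon)$ on $H^1$. Differentiating (9) at $u_\varepsilon$ gives $B(v,\tilde Z_{ij})=-\frac12\varepsilon^4\Phi_{ij}'(u_\varepsilon)v$, and this extends to $v\in H^1$ by density. By (8), (10) and (11),

$$B(v,\tilde Z_{ij})=O(\varepsilon^4)\|v\|_{H^1},\qquad\varepsilon^{-4}B(\tilde Z_{i'l},\tilde Z_{ij})\to\tfrac12\|Q\|_2^2\,\delta_{ii'}(D_i)_{jl}.$$

For $\phi_i=\phi(\cdot-a_i)$ we have $B(\phi_i,v)=-\lambda\langle\phi_i,v\rangle+o(1)\|v\|_{H^1}$.

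Let $\mathcal P\subset H^1$ be the $L^2$-orthogonal complement of all the $\phi_i$ and $\tilde Z_{ij}$. The form $B$ is uniformly coercive on $\mathcal P$. To see this, take $w=w_\varepsilon\in\mathcal P$ with $\|w\|_{H^1}=1$, and pass to a subsequence with $w(\cdot+a_i)\rightharpoonup w_i$. Each $w_i$ is orthogonal to $\phi$ and to $\ker L$, and

$$B(w,w)\to\Big(1-\sum_i\|w_i\|_{H^1}^2\Big)+\sum_i\langle Lw_i,w_i\rangle .$$

Both terms are nonnegative. The second vanishes only if all $w_i=0$, and then the first equals $1$. So the limit is positive.

Write any $v\in H^1$ as $\sum_it_i\phi_i+\varepsilon^{-2}\sum_{i,j}\xi_{ij}\tilde Z_{ij}+w$ with $w\in\mathcal P$. The estimates above give

$$B(v,v)=-\lambda\|\phi\|_2^2|t|^2+\tfrac12\|Q\|_2^2\sum_iD_i\xi_i\cdot\xi_i+B(w,w)+o(1)\big(|t|^2+|\xi|^2+\|w\|_{H^1}^2\big).$$

So $B$ is negative definite on a subspace of dimension $k+\sum_in_i$ and positive definite on a complement. This gives the index and shows that the kernel is trivial. The essential spectrum lies in $[\frac12,\infty)$, so $F'(u_\varepsilon)$ is invertible. The implicit function theorem for (1), together with the uniqueness in Step 4, shows that $E\mapsto\psi_E$ is $C^1$.

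*Step 6: positivity and phase.* Let all $\mu_i=1$, and let $u$ be a complex solution within $\eta$ of $u_*>0$. Both $w=\operatorname{Re}u$ and $\operatorname{Im}u$ lie in the kernel of $-\Delta+W-|u|^{2p}$. On $\{w<0\}$ we have $|u|\le|u-u_*|$. Testing with the negative part $w_-$ therefore gives

$$\tfrac12\|w_-\|_{H^1}^2\le\kappa\|u-u_*\|_q^{2p}\,\|w_-\|_{H^1}^2 .$$

For small $\eta$ this forces $w_-=0$, and $w>0$ by the strong maximum principle. A positive eigenfunction of a Schrödinger operator with bounded potential spans its eigenspace, so $u=e^{i\theta}|u|$.

Since $\big||u|-u_*\big|\le|u-u_*|$, we get $|e^{i\theta}-1|\le C\eta$. Thus $|u|$ is a real solution within $C\eta$ of $u_*$ in $H^2$. After decreasing $\eta$, Step 4 gives $|u|=u_\varepsilon$. ∎
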